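\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kc}{k_{\mathrm c}}
\newcommand{\kpc}{k_{\mathrm{pc}}}
\newcommand{\X}{\mathcal X}

\title{Phase-locking above the critical coupling\\ in finite populations of Kuramoto oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Kuramoto model on a complete graph can have an attracting cycle when the coupling $k$ exceeds the critical coupling, and even when it exceeds the diameter $D$ of the $N$ natural frequencies. We disprove both versions of a conjecture of Ha and Ryoo on the pathwise critical coupling. In the other direction, we prove that almost every solution phase-locks if $k\ge CN^{3/4}D$, and that all but a fraction $O(\log^2N/N)$ of the solutions do so if $k\ge CD$.
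\end{abstract}

\section{Introduction}

The Kuramoto model \cite{Kur} describes $N$ oscillators with different natural frequencies, each pulled towards the others with a coupling strength $k$. Two basic questions are when a phase-locked solution exists, and when the system actually converges to one.

The first question was settled by Verwoerd and Mason \cite{VM}, who gave a necessary and sufficient condition and derived from it a formula for the \emph{critical coupling} $\kc$. If $D$ is the diameter of the set of natural frequencies, then $D/2\le\kc\le D$ \cite{VM,DB}. Above $\kc$ there is exactly one stable phase-locked state \cite{AR,MS}.

Much less is known about the second question. Ha, Kim and Ryoo \cite{HKR} proved that a generic initial condition leads to phase-locking under sufficiently strong coupling. Ha and Ryoo \cite{HR} showed that $k>1.6D/R_0^2$ suffices, where $R_0$ is the initial magnitude of the order parameter. With a volume argument they deduced that almost every solution phase-locks if $k>1.6ND$. To our knowledge these are the best bounds available for general $N$.

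Ha and Ryoo also introduced the \emph{pathwise critical coupling} $\kpc$, above which a given initial condition always leads to phase-locking. Their Conjecture~2.1, which they trace to earlier work of Ha, has two versions. The weak one says that $\kpc\le CD$ for almost all initial conditions and frequencies, with $C$ independent of $N$. The strong one says that $C=1$ will do. Cho, Dong, Ha and Ryoo \cite[Question~8.3]{CDHR} ask whether in fact $\kpc=\kc$. For the related Winfree model, Ryoo \cite{Ryoo} has recently proved almost global convergence above a threshold independent of $N$. He points out that such a result for each fixed coupling does not by itself bound the pathwise critical coupling.

In this paper we establish the following, with absolute constants $C,c>0$.
\begin{enumerate}
\item For every $N\ge3$, the stable phase-locked state can coexist robustly with an attracting cycle. For $N=5$, $N=7$ and all $N\ge9$ this happens even with $k>D$ (Theorem~\ref{thm:cycle}). Thus the question of \cite{CDHR} has a negative answer, and the strong conjecture is false.
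\item For every $N$ we have $\kpc\ge cND$ on an open set of initial conditions and frequencies (Theorem~\ref{thm:pc}). Thus the weak conjecture is false.
\item A solution phase-locks if $k\ge CD/R_0^{3/2}$ (Theorem~\ref{thm:order}).
\item For each fixed $k\ge CN^{3/4}D$, almost every solution converges to the stable state. For each fixed $k\ge CD$, the exceptions have measure at most $C\log^2N/N$ (Theorem~\ref{thm:global}).
\end{enumerate}
The last two results improve the exponents in \cite{HR}; we do not track the constants. We do not decide whether the exceptional set has measure exactly zero for each fixed $k\ge CD$.

Section~2 contains the definitions and the facts about fixed points that we need. Sections~3 to~6 prove the four results in the order listed, and Section~7 concludes.

\section{Mathematical preliminaries and the Kuramoto model}

\subsection{Basic notation}
We write $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $\mu$ for the uniform probability measure on $\mathbb T^N$. Products and functions of vectors are taken entrywise. For $v\in\mathbb C^N$ we put $\av v=\frac1N\sum_jv_j$ and $\|v\|=\av{|v|^2}^{1/2}$. The letters $C$ and $c$ denote positive absolute constants, whose values may change from line to line.

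\subsection{The model and the order parameter}
The Kuramoto model is
\begin{equation}\label{eq:kur}
\dot\theta_j=\omega_j+\frac kN\sum_{l=1}^N\sin(\theta_l-\theta_j)
=\omega_j+kR\sin(\psi-\theta_j),\qquad j=1,\dots,N,
\end{equation}
where $Z=Re^{i\psi}=\av{e^{i\theta}}$ is the order parameter. Let $\Omega=\omega-\av\omega$ and $D=D(\omega)=\max_j\omega_j-\min_j\omega_j$. We assume throughout that $D>0$, and note that $\|\Omega\|_\infty\le D$.

The system induces a flow on the torus $\X=\mathbb T^N/\mathbb T$ of phase differences. A \emph{fixed point} is an equilibrium of this flow, and a \emph{cycle} is a nonconstant periodic orbit. A solution \emph{phase-locks} if it converges in $\X$, necessarily to a fixed point. The Jacobian of (\ref{eq:kur}) is
\begin{equation}\label{eq:jac}
J_{jl}=\frac kN\cos(\theta_l-\theta_j)-b_j\delta_{jl},\qquad
b_j:=\frac kN\sum_l\cos(\theta_l-\theta_j)=kR\cos(\theta_j-\psi).
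\end{equation}

Suppose that the oscillators are divided into groups, with a common frequency in each group. The configurations in which each group has a common phase form an invariant set. By (\ref{eq:jac}), a variation $v$ that is supported in the group of oscillator $j$ and sums to zero obeys $\dot v=-b_jv$. Hence, for a cycle in this set, the Floquet multipliers transverse to the set are of the form
\begin{equation}\label{eq:mult}
\exp\Big(-\oint b_j\,dt\Big).
\end{equation}

\subsection{Fixed points and critical couplings}
\begin{defn}[\cite{VM,HR}]
The \emph{critical coupling} $\kc(\omega)$ is the infimum of the $k>0$ for which a fixed point exists. The \emph{pathwise critical coupling} $\kpc(\theta^0,\omega)$ is the infimum of the $k_*>0$ such that the solution starting at $\theta^0$ phase-locks for every $k>k_*$.
\end{defn}

By \cite[Theorems 2 and 3]{VM} and their proofs, the fixed points are given by the solutions of
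\begin{equation}\label{eq:VM}
u/k=\av{a\sqrt{1-\Omega^2/u^2}},\qquad u\ge\|\Omega\|_\infty,\quad a\in\{-1,1\}^N,
\end{equation}
through $u=kR$, $\sin(\theta-\psi)=\Omega/u$ and $a_j\cos(\theta_j-\psi)\ge0$. Moreover, the function $P(u)=\av{\sqrt{1-\Omega^2/u^2}}$ is strictly concave, and $1/\kc=\max_uP(u)/u$, the maximum being attained at a single point $u^*>\|\Omega\|_\infty$. In particular, $\kc$ is continuous in $\omega$.

We call a fixed point \emph{positive} if $b_j>0$ for all $j$. The next lemma is essentially contained in \cite{AR,MS}. Eigenvalues refer to the flow on $\X$.

\begin{lemma}\label{lem:fixed}
There are finitely many fixed points, and each one that is not positive has a positive eigenvalue. Furthermore:
\begin{enumerate}
\item If $k>\kc$, one positive fixed point is a hyperbolic sink. There is at most one other positive fixed point, and it is hyperbolic with a positive eigenvalue.
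\item If $k=\kc$, there is just one fixed point. It is positive, zero is a simple eigenvalue, and the other eigenvalues are negative.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of $u^2/k-\av{a\sqrt{u^2-\Omega^2}}$ over all $a$ is a nonzero polynomial in $u$, so (\ref{eq:VM}) has finitely many solutions. With $\mathsf c=\cos(\theta-\psi)$ and $\mathsf s=\sin(\theta-\psi)$, the symmetric matrix $J$ has the quadratic form
\[
\av{v\,Jv}=k\big(\av{\mathsf cv}^2+\av{\mathsf sv}^2-R\av{\mathsf cv^2}\big).
\]
If $\mathsf c_j\le0$, this is positive at the $j$th unit vector.

At a positive fixed point, represent vectors modulo constants by those with $\av{\mathsf cv}=0$. The form is negative definite on the hyperplane $\av{\mathsf sv}=0$ of this space. By Cauchy--Schwarz, its maximum subject to $\av{\mathsf cv^2}=1$ is attained at a multiple of $\mathsf s/\mathsf c$, and equals
\[
k\big(\av{\mathsf s^2/\mathsf c}-R\big)=u\,(kP'(u)-1).
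\]
If $k>\kc$, the strictly concave function $P(u)-u/k$ is positive at $u^*$. It has exactly one zero to the right of $u^*$, with negative slope, and at most one in $(\|\Omega\|_\infty,u^*)$, with positive slope. If $k=\kc$, then (\ref{eq:VM}) gives $u/k\le P(u)\le u/k$. This forces $u=u^*$, $a_j=1$ for all $j$, and $kP'(u)=1$.
\end{proof}

For $k>\kc$ we call the sink \emph{the stable fixed point}. By the centre-stable manifold theorem, the initial conditions that converge to any other fixed point form a null set.

\section{Attracting cycles above the critical coupling}

Maistrenko, Popovych, Burylko and Tass \cite{MPBT} observed that the desynchronization of three oscillators is governed by a Cherry flow, a flow on the two-torus with one sink and one saddle. We start from that picture. We shall force a homoclinic loop by varying one frequency, and obtain a cycle from the loop by the classical argument of Andronov and Leontovich \cite{ALGM}.

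Take three groups, containing fractions $m_1,m_2,m_3$ of the oscillators, with frequencies $1,\nu,0$, where $\nu\in[0,1]$. Thus $D=1$. In this section subscripts refer to groups. The differences $\alpha=\theta_1-\theta_2$ and $\beta=\theta_2-\theta_3$ satisfy
\begin{equation}\label{eq:plane}
\begin{aligned}
\dot\alpha&=1-\nu-k\big[(m_1+m_2)\sin\alpha+m_3\sin(\alpha+\beta)-m_3\sin\beta\big],\\
\dot\beta&=\nu-k\big[(m_2+m_3)\sin\beta+m_1\sin(\alpha+\beta)-m_1\sin\alpha\big].
\end{aligned}
\end{equation}
The divergence of this vector field is $-kT$, where
\[
T=(m_1+m_2)\cos\alpha+(m_2+m_3)\cos\beta+(m_1+m_3)\cos(\alpha+\beta).
\]

\begin{lemma}\label{lem:loop}
Let $k=k(\nu)>\kc(\nu)$ be continuous on $[0,1]$. Suppose that, for every $\nu$, each equilibrium of (\ref{eq:plane}) is positive and has $T>0$. Then, for some $\nu\in(0,1)$, the flow on $\X$ has a hyperbolic attracting cycle.
\end{lemma}

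\begin{proof}
\emph{Part 1: the equilibria.} At a positive fixed point we have $\theta-\psi=\arcsin(\Omega/u)$. It is therefore an equilibrium of (\ref{eq:plane}) with $\alpha,\beta\in[0,\pi)$, where $\alpha=0$ exactly when $\nu=1$, and $\beta=0$ exactly when $\nu=0$. By Lemma~\ref{lem:fixed} and the Poincar\'e--Hopf theorem, (\ref{eq:plane}) has exactly two equilibria modulo $2\pi$: a sink $A$ and a hyperbolic saddle $S$. We work in the plane, take $A,S\in[0,\pi)^2$, and put $e=(2\pi,0)$.

The equilibria, and compact pieces of the two unstable separatrices $\Gamma_0,\Gamma_1$ of $S$, depend continuously on $\nu$. For $\nu=0$ they lie on the invariant line $\beta=0$, where $\dot\alpha=1-k\sin\alpha$. We choose the labels so that $\Gamma_0$ tends to $A$ and $\Gamma_1$ tends to $A+e$ when $\nu=0$. For $\nu=1$, in the same way, one separatrix tends to $A+(0,2\pi)$ and so enters the region $\beta>2\pi$.

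\emph{Part 2: a homoclinic loop.} Let $I$ be the set of $\nu\in(0,1)$ for which $\Gamma_0$ tends to $A$, and $\Gamma_1$ tends to $A+e$ or to $S+e$. Convergence to a sink is an open condition, so $I$ contains all small $\nu>0$.

On the lines $\alpha\in2\pi\mathbb Z$ we have $\dot\alpha=1-\nu>0$, and on the lines $\beta\in2\pi\mathbb Z$ we have $\dot\beta=\nu>0$. These lines are thus crossed in one direction only, and for $\nu\in I$
\begin{equation}\label{eq:box}
\Gamma_0\subset[0,2\pi]^2,\qquad\Gamma_1\subset[0,4\pi]\times[0,2\pi].
\end{equation}
In particular, $I$ contains no $\nu$ close to $1$.

The set $I$ is closed in $(0,1)$. Indeed, (\ref{eq:box}) also holds at a limit point of $I$. The function $\av{\Omega\theta}+kR^2/2$ of $(\alpha,\beta)$ has time derivative $\|\dot\theta-\av\omega\|^2$, so each bounded separatrix tends to an equilibrium other than $S$. Hence $\Gamma_0$ tends to $A$, and $\Gamma_1$ tends to $A$, $A+e$ or $S+e$. The first case for $\Gamma_1$ is excluded, because it would persist at nearby points of $I$.

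It follows that $I$ is not open: there are $\nu_n\notin I$ converging to some $\nu^*\in I$. For large $n$, $\Gamma_0$ still tends to $A$ at $\nu_n$. Therefore, at $\nu^*$, the separatrix $\Gamma_1$ must tend to $S+e$.

\emph{Part 3: the cycle.} At $\nu=\nu^*$, choose a short transversal $\Sigma$ through a point of $\Gamma_1-e$ close to $S$. For $\nu$ near $\nu^*$, let $x$ be the signed distance along $\Sigma$ from the local stable manifold of $S$, with $x>0$ on the side where orbits leave $S$ along $\Gamma_1$. Use the same coordinate on $\Sigma+e$.

For some $\delta>0$ and all $\nu$ near $\nu^*$, orbits with $-\delta\le x<0$ follow $\Gamma_0$ to $A$, while orbits with $0<x\le\delta$ follow $\Gamma_1$ and meet $\Sigma+e$ at a point $g_\nu(x)$. The separatrix $\Gamma_1$ itself meets $\Sigma+e$ at $d(\nu)=g_\nu(0+)$, and $d(\nu_n)\to0$. If $-\delta\le d(\nu_n)\le0$, then $\Gamma_1$ would tend to $A+e$ or $S+e$. Hence $d(\nu_n)>0$ for large $n$.

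By Liouville's formula, $g_\nu'(x)$ is a bounded positive factor times $\exp(-k\int T\,dt)$, the integral being taken along the passage from $\Sigma$ to $\Sigma+e$. Fix a neighbourhood of $S$ on which $T$ and all $b_j$ are bounded below by a positive constant. The passage spends a bounded time outside this neighbourhood, and the time inside tends to infinity as $x\to0$, uniformly for $\nu$ near $\nu^*$. After decreasing $\delta$, we therefore have $0<g_\nu'\le\frac12$ and $\int b_j\,dt>0$ for $0<x\le\delta$.

For large $n$ we have $0<d(\nu_n)<\delta/2$. Then $g_{\nu_n}$ extends to a contraction of $[0,\delta]$, whose fixed point is nonzero. This gives a hyperbolic attracting cycle of (\ref{eq:plane}) on the torus. Its remaining multipliers (\ref{eq:mult}) are also less than one.
\end{proof}

We can now state our first main result.

\begin{theorem}\label{thm:cycle}
\begin{enumerate}
\item For every $N\ge3$ there is a nonempty open set of $(\omega,k)\in\mathbb R^N\times\mathbb R_+$, with $k>\kc(\omega)$, for which (\ref{eq:kur}) has a hyperbolic attracting cycle. In particular, a nonempty open set of solutions does not phase-lock.
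\item If $N=5$, $N=7$ or $N\ge9$, the same holds with $k>D(\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A hyperbolic attracting cycle persists under all small changes of $(\omega,k)$, so one example suffices in each case. We shall verify the strict inequalities $b_j>0$ and $T>0$ at all equilibria of (\ref{eq:plane}), for all $\nu\in[0,1]$, with $k=\kc(\nu)$ in Part~1 and $k=1\ge\kc(\nu)$ in Part~2. By compactness they remain true when $k$ is multiplied by a constant slightly larger than one, and Lemma~\ref{lem:loop} then applies.

\emph{Part 1.} Take any three nonempty groups. By Lemma~\ref{lem:fixed}, the only equilibrium is positive. Its two eigenvalues are nonpositive and at most one is zero, so $T>0$.

\emph{Part 2.} Let the middle group have one oscillator if $N$ is odd and two if $N$ is even, and let the other groups have equal size. Then $m_2=\epsilon\le\frac15$ and $m_1=m_3=(1-\epsilon)/2\ge\frac25$. Adding the equations (\ref{eq:plane}), we find that an equilibrium satisfies
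\[
(1-\epsilon)\sin(\alpha+\beta)+\epsilon(\sin\alpha+\sin\beta)=1.
\]
Thus $\sin\alpha+\sin\beta\ge1$ and $\sin(\alpha+\beta)>0$. We may therefore take $\alpha,\beta\ge0$ with $\alpha+\beta<\pi$. With $\sigma=(\alpha+\beta)/2$ and $\tau=(\alpha-\beta)/2$, the equation reads
\begin{equation}\label{eq:oval}
(1-\epsilon)\sin2\sigma+2\epsilon\sin\sigma\cos\tau=1,\qquad|\tau|\le\sigma<\pi/2.
\end{equation}
On $[\arctan2,\pi/2]$, the function $(1-\epsilon)\sin2\sigma+2\epsilon\sin\sigma$ has derivative at most $-\frac{24}{25}+\frac25<0$. Its value at the left endpoint is at most $\frac{16}{25}+\frac4{5\sqrt5}<1$. Hence (\ref{eq:oval}) forces $x:=\cot\sigma>\frac12$, that is, $\cos2\sigma>-\frac35$. It follows that
\[
b_1,b_3\ge m_1+(1-m_1)\cos2\sigma>\tfrac25-\tfrac9{25}>0,\qquad
b_2=\epsilon+(1-\epsilon)\cos\sigma\cos\tau>0.
\]
Finally, $T=(1-\epsilon)\cos2\sigma+(1+\epsilon)\cos\sigma\cos\tau$. Eliminating $\cos\tau$ by (\ref{eq:oval}) and using the arithmetic--geometric mean inequality, we obtain
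\begin{align*}
(1+x^2)T&=2x^2-1+\epsilon+\frac{1+\epsilon}{2\epsilon}\,x(1-x)^2\\
&\ge2x^2-1+\sqrt{2x}\,|1-x|\ \ge\ x(2x-1)>0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
A point in the basin of the cycle stays in the basin when the point and $\omega$ are perturbed. Hence $\kpc>\kc$ on an open set of pairs $(\theta^0,\omega)$ for every $N\ge3$, and $\kpc>D$ on such a set already for $N=5$.
\end{remark}

\section{A lower bound on the pathwise critical coupling}

To make $\kpc$ large we do not need an attractor. It is enough to have a cycle with one unstable direction, whose stable manifold sweeps out an open set as $k$ varies. We construct such a cycle from two large, nearly antipodal groups, whose fields almost cancel and so leave one oscillator free to drift.

We use Fenichel's theorem \cite{Fen} in the following form. A compact, normally hyperbolic critical manifold without boundary of a smooth slow--fast system persists, for small $\epsilon>0$, as an invariant manifold with the same normal stability. This manifold is $C^2$ jointly in the slow variables, the parameters and $\epsilon\ge0$.

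\begin{theorem}\label{thm:pc}
There is $c>0$ such that, for every $N\ge2$, we have $\kpc(\theta^0,\omega)\ge cND(\omega)$ on a nonempty open set of pairs $(\theta^0,\omega)$.
\end{theorem}

\begin{proof}
Since $\kpc\ge\kc\ge D/2$, we may assume that $N$ is large. Write $N=2M+1+p$ with $p\in\{1,2\}$. Take four groups of sizes $M,M,1,p$, with frequencies $1,-1,\frac54,\nu$, where $\nu\in[-\frac34,0]$. Thus $D=\frac94$. Write their phases as $\varphi+\chi$, $\varphi-\chi$, $\varphi+\xi$, $\varphi+\eta$, with $0<\chi<\pi$, and put
\[
k=\kappa N,\qquad\epsilon=\frac1{2M},\qquad\cos\chi=\epsilon w.
\]
Then $kZe^{-i\varphi}=X+iY$, where
\[
X=\kappa(w+\cos\xi+p\cos\eta),\qquad Y=\kappa(\sin\xi+p\sin\eta).
\]
From (\ref{eq:kur}) we get $\dot\varphi=\epsilon wY$ and $\dot\chi=1-X\sin\chi$. With $\sin\chi=\sqrt{1-\epsilon^2w^2}$, this gives
\begin{equation}\label{eq:sf}
\begin{aligned}
\epsilon\dot w&=(X\sin\chi-1)\sin\chi,\\
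\dot\xi&=\tfrac54-X\sin\xi+Y\cos\xi-\epsilon wY,\\
\dot\eta&=\nu-X\sin\eta+Y\cos\eta-\epsilon wY.
\end{aligned}
\end{equation}
The critical manifold $X=1$ is a normally repelling two-torus, with reduced flow
\begin{equation}\label{eq:red}
\dot\xi=\tfrac54-\sin\xi+Y\cos\xi,\qquad\dot\eta=\nu-\sin\eta+Y\cos\eta.
\end{equation}

For $\kappa=0$, the system (\ref{eq:red}) has the hyperbolic attracting cycle $\eta=\arcsin\nu$. On it, $\xi$ has mean speed $\sqrt{(5/4)^2-1}=\frac34$, so the time average of $\sin\xi+p\sin\eta$ is $\frac12+p\nu$. This is positive at $\nu=0$ and negative at $\nu=-\frac34$. We may therefore fix $\kappa_0\in(0,\frac14)$, independent of $N$, such that for $\kappa=\kappa_0$:
\begin{itemize}
\item (\ref{eq:red}) has a hyperbolic attracting cycle depending continuously on $\nu\in[-\frac34,0]$;
\item $\cos\eta+Y\sin\eta>0$ on this cycle;
\item $\oint Y\,dt$ has opposite signs at $\nu=0$ and $\nu=-\frac34$.
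\end{itemize}
By Fenichel's theorem, for small $\epsilon$ and $\kappa$ near $\kappa_0$, the system (\ref{eq:sf}) has a repelling invariant torus
\[
w=H(\xi,\eta,\kappa,\nu,\epsilon)=\kappa^{-1}-\cos\xi-p\cos\eta+O(\epsilon),
\]
where the error is $O(\epsilon)$ in $C^1$ with respect to $(\xi,\eta,\kappa,\nu)$. In particular, $H>0$ and $\partial_\kappa H<0$. The cycle persists on this torus. As a cycle of (\ref{eq:sf}), it has one stable and one unstable multiplier.

Let $\kappa=\kappa_0$ and consider the multipliers (\ref{eq:mult}). For the fourth group, $b=X\cos\eta+Y\sin\eta>0$. For the two large groups,
\[
b_\pm=\epsilon wX\pm Y\sin\chi.
\]
The first term is positive on the cycle. By the intermediate value theorem we can choose $\nu$, depending on $N$, so that $\oint Y\sin\chi\,dt=0$. Then $\oint b_\pm\,dt>0$. For the resulting frequency vector $\omega^*$ and $k^*=\kappa_0N$, the cycle is hyperbolic in $\X$ and has exactly one unstable multiplier.

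Let $\theta^*$ be a point of the cycle. For $(\omega,k)$ near $(\omega^*,k^*)$ the cycle persists, and its local stable manifold is given near $\theta^*$ by a $C^1$ equation $G(\theta,\omega,k)=0$ with $\nabla_\theta G\ne0$. At $(\theta^*,\omega^*,k^*)$, its tangent space is spanned by the tangent plane of the torus and the variations within groups. Hence $\partial_wG\ne0$ there.

For $\omega=\omega^*$ and $k$ near $k^*$, the function $G$ vanishes on the graph of $H$ near $\theta^*$. Differentiating gives $N\partial_kG=-\partial_wG\,\partial_\kappa H\ne0$. By the implicit function theorem, for every $(\theta^0,\omega)$ near $(\theta^*,\omega^*)$ there is a $k$ near $k^*$ with $G(\theta^0,\omega,k)=0$. For that $k$ the solution tends to a cycle and does not phase-lock. Thus $\kpc(\theta^0,\omega)\ge k\ge\kappa_0ND(\omega)/3$.
\end{proof}

\section{A sufficient condition in terms of the order parameter}

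We turn to positive results. In this section and the next we rescale time and pass to a rotating frame, so that
\[
k=1,\qquad\omega=\Omega,\qquad\|\Omega\|_\infty\le\gamma,
\]
where $\gamma$ is the value of $D/k$ before rescaling. With $v=\dot\theta$ we have
\begin{equation}\label{eq:Rdot}
\frac{d}{dt}\frac{R^2}2=\|v\|^2-\av{\Omega v}.
\end{equation}
As exploited in \cite{HR}, an order parameter that is not too small can decrease only when the phases are concentrated near two antipodal points. In that region we shall add to $R^2/2$ a small term that cancels $\av{\Omega v}$.

\begin{theorem}\label{thm:order}
There is an absolute constant $C_0$ such that every solution of (\ref{eq:kur}) with $R(0)\ge C_0(D/k)^{2/3}$ phase-locks.
\end{theorem}

\begin{proof}
Let $L$ be a large absolute constant; the constants $C$ below do not depend on it. Put $\delta=\gamma^{1/3}$ and $r=L\delta^2$, and suppose that $R(0)\ge2r$. Then $r\le1$, so $\delta\le L^{-1/2}$ and $\gamma/r\le1/L$. Define
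\[
\Delta=\min_{\varphi}\|\sin(\theta-\varphi)\|^2=\tfrac12\big(1-|\av{e^{2i\theta}}|\big).
\]
Where $\Delta\le\frac14$, the minimizer $\varphi=\frac12\arg\av{e^{2i\theta}}$ is smooth modulo $\pi$, and differentiation gives
\begin{equation}\label{eq:axis}
|\dot\varphi|\le2\|v\|,\qquad|\dot\Delta|=|\av{v\sin2(\theta-\varphi)}|\le2\sqrt\Delta\,\|v\|.
\end{equation}
Fix a smooth $\pi$-periodic function $F$ with $F(x)=x$ for $|x|\le\pi/4$, and note that $|F(x)|\le C|\sin x|$. Fix also a smooth $h:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let
\[
W=\tfrac12R^2+h(\Delta/\delta^2)\,\av{\Omega F(\theta-\varphi)}.
\]
Where $\Delta\le2\delta^2$ we have $|\av{\Omega F(\theta-\varphi)}|\le C\gamma\delta=Cr^2/L^2$. For large $L$, therefore,
\begin{equation}\label{eq:close}
|W-\tfrac12R^2|\le\tfrac12r^2.
\end{equation}
Using (\ref{eq:Rdot}) and $\av\Omega=0$, and omitting the arguments of $h$ and $F$, we find
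\begin{equation}\label{eq:Wdot}
\dot W=\|v\|^2-(1-h)\av{\Omega v}+h'\delta^{-2}\dot\Delta\,\av{\Omega F}
+h\,\av{\Omega(F'-1)(v-\dot\varphi)}.
\end{equation}
We claim that, while $R\ge r$, each of the last three terms is at most $C\|v\|^2/L$ in absolute value.

The second and third terms vanish unless $\Delta\ge\delta^2$, and by (\ref{eq:axis}) they are bounded by $C\gamma\|v\|$. When $\Delta\ge\delta^2$ we have
\[
\|v\|\ge R\|\sin(\theta-\psi)\|-\gamma\ge r\delta-\gamma=(L-1)\gamma,
\]
which proves the claim for these two terms.

For the last term we may assume $\Delta\le2\delta^2$. Let $q$ be the fraction of the indices $j$ for which $\theta_j-\varphi$ is at distance more than $\pi/4$ from $\pi\mathbb Z$. Only these indices contribute, so by Cauchy--Schwarz and (\ref{eq:axis}) the term is bounded by $C\gamma\sqrt q\,\|v\|$. If $\psi-\varphi$ is within $\pi/8$ of $\pi\mathbb Z$, then each of these indices has $|v_j|\ge r\sin\frac\pi8-\gamma\ge r/4$. Otherwise
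\[
\|\sin(\theta-\psi)\|\ge|\sin(\psi-\varphi)|-\sqrt\Delta\ge\sin\tfrac\pi8-\sqrt2\,\delta,
\]
and so $\|v\|\ge r/4$. In both cases $\sqrt q\le4\|v\|/r$. Since $\gamma/r\le1/L$, the claim follows.

For large $L$ we thus have $\dot W\ge\frac12\|v\|^2$ while $R\ge r$. By (\ref{eq:close}), $W(0)\ge\frac32r^2$, whereas $W\le r^2$ when $R=r$. So $R>r$ for all $t\ge0$. As $W$ is bounded, $\int_0^\infty\|v\|^2dt<\infty$, and as $\dot v$ is bounded, $v\to0$. The limit set of the solution in $\X$ is then a connected set of fixed points, and by Lemma~\ref{lem:fixed} it is a single point. This proves the theorem with $C_0=2L$.
\end{proof}

\section{The basin of the stable fixed point}

The first part of the next theorem combines Theorem~\ref{thm:order} with the volume argument of Ha and Ryoo \cite{HR}. The second part needs a different idea, because a typical initial condition has $R$ of order $N^{-1/2}$, far below the threshold of Theorem~\ref{thm:order}. We show that a solution which fails to lock must start with an atypically small component along the unstable mode of the incoherent state.

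\begin{theorem}\label{thm:global}
There is an absolute constant $C$ with the following property. For given $N\ge2$, $\omega$ and $k$, let $\mathcal B\subset\mathbb T^N$ be the basin of the stable fixed point.
\begin{enumerate}
\item If $k\ge CN^{3/4}D$, then $\mu(\mathcal B)=1$.
\item If $k\ge CD$, then $\mu(\mathcal B)\ge1-C(\log N)^2/N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $k>\kc$. By the observation following Lemma~\ref{lem:fixed}, it suffices to bound $\mu(E)$, where $E$ is the set of initial conditions that do not phase-lock. This is an invariant Borel set, and by Theorem~\ref{thm:order}
\[
R<\rho:=C_0\gamma^{2/3}\quad\text{on }E.
\]
By taking $C$ large, we may assume that $\gamma\le\rho$ and that $\rho$ is smaller than any prescribed absolute constant.

\emph{Part 1.} Here we can arrange that $N\rho^2\le\frac12$. By (\ref{eq:jac}), the divergence of the vector field is $1-NR^2$, which is at least $\frac12$ on $E$. The time-$t$ map sends $E$ onto itself, so $\mu(E)\ge e^{t/2}\mu(E)$ for $t>0$. Hence $\mu(E)=0$.

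\emph{Part 2.} We may assume $N\ge5$. The vector $z=e^{i\theta}$ satisfies $\dot z=i\Omega z+\frac12(Z-\bar Zz^2)$.

For $\gamma\le\frac1{16}$, the map $\lambda\mapsto\frac12\av{\lambda/(\lambda-i\Omega)}$ sends the disc $|\lambda-\frac12|\le\frac18$ into itself. Let $\lambda$ be a fixed point, and put
\[
a_j=\frac1{2(\lambda-i\Omega_j)},\qquad\ell=\av{az}.
\]
Then $\av a=1$, $\frac12\le|a_j|\le2$ and $i\Omega a=\lambda a-\frac12$. Consequently
\begin{equation}\label{eq:modes}
\dot Z=\tfrac12Z+i\av{\Omega z}-\tfrac12\bar Z\av{z^2},\qquad
\dot\ell=\lambda\ell-\tfrac12\bar Z\av{az^2}.
\end{equation}

We compare $z$ with the uncoupled motion $\zeta(t)=e^{i\Omega t}z(0)$. Define
\[
Q(t)=\int_0^tR(s)\,ds,\qquad
y(t)=\gamma^{-1}|\av{\Omega\zeta}|+|\av{\zeta^2}|+|\av{a\zeta^2}|,
\]
so that $|z_j-\zeta_j|\le Q$ for all $j$. For functions on $[0,\infty)$, let
\[
|f|_*^2=\frac14\int_0^\infty e^{-t/4}|f(t)|^2\,dt.
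\]
We have $|f(\cdot+s)|_*\le e^{s/8}|f|_*$ for $s\ge0$, and Minkowski's inequality gives $|Q|_*\le8|R|_*$.

Let the initial condition lie in $E$. Then $R<\rho$ at all times, and (\ref{eq:modes}) gives $|\dot Z-\frac12Z|\le2\rho(y+Q)$. Since $Z$ is bounded, we can integrate backwards from $t=\infty$:
\[
R(t)\le2\rho\int_0^\infty e^{-s/2}(y+Q)(t+s)\,ds.
\]
Thus $|R|_*\le\frac{16}3\rho\,(|y|_*+8|R|_*)$. For small $\rho$ this implies $|R|_*\le|y|_*$. The function $\ell$ is also bounded, and $\operatorname{Re}\lambda\ge\frac38$, so the second equation in (\ref{eq:modes}) gives
\begin{equation}\label{eq:small}
|\ell(0)|\le\frac12\int_0^\infty e^{-3t/8}R\,(y+4Q)\,dt\le C|y|_*^2\qquad\text{on }E.
\end{equation}

Now let $\theta(0)$ have law $\mu$. For each $t$, each of the three terms of $y(t)$ is the modulus of an average of $N$ independent centred random variables bounded by $2$. By Hoeffding's inequality, $\mathbb E\exp(cNy(t)^2)\le2$ for an absolute $c>0$. By Jensen's inequality, $\mathbb E\exp(cN|y|_*^2)\le2$. So $|y|_*^2\le(\log N)/(cN)$ outside a set of measure $2/N$, and (\ref{eq:small}) yields
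\begin{equation}\label{eq:ball}
\mu(E)\le\frac2N+\mu\Big\{\Big|\sum_ja_jz_j(0)\Big|\le C\log N\Big\}.
\end{equation}

The planar random variable $\sum_ja_jz_j(0)$ has characteristic function $\prod_jJ_0(|a_j||\xi|)$, $\xi\in\mathbb R^2$, where $J_0$ is the Bessel function. We have $|J_0(x)|\le(1+cx^2)^{-1/4}$ for some $c>0$, because $J_0(x)=1-x^2/4+O(x^4)$, $|J_0(x)|<1$ for $x>0$, and $J_0(x)=O(x^{-1/2})$. By Fourier inversion, the density of this random variable is at most
\[
C\int_0^\infty(1+cx^2)^{-N/4}x\,dx\le\frac CN\qquad(N\ge5).
\]
The last term in (\ref{eq:ball}) is therefore at most $C(\log N)^2/N$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:pc} and~\ref{thm:global} are consistent. For large $N$, each coupling close to $\kappa_0N$ has only a null set of exceptional initial conditions, but the union of these null sets over $k$ has nonempty interior. The distinction between the two quantifiers noted in \cite{Ryoo} thus changes the order of magnitude of the threshold.
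\end{remark}

\section{Conclusion}

We have shown that the condition of \cite{VM} for the existence of a fixed point does not guarantee phase-locking from almost every initial condition, and that the condition $k>D$ does not either. The pathwise critical coupling can be as large as a constant times $ND$ on an open set. For a fixed coupling, on the other hand, a strength of order $N^{3/4}D$ locks almost every solution, and a strength of order $D$ locks a fraction of the solutions that tends to one as $N$ grows.

One question remains. Let $K_N$ be the least number such that almost every solution phase-locks for every $\omega\in\mathbb R^N$ and every fixed $k>K_ND(\omega)$. Our results give $1<K_N\le CN^{3/4}$ for $N\ge9$. We have not been able to decide whether $K_N$ is bounded.

\end{document}
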